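\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\DeclareMathOperator{\ex}{ex}
\def\G{\mathcal{G}}
\newcommand{\tb}{\overline{t}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[The multicolor Tur\'an problem for complete graphs]{The multicolor Tur\'an problem for complete graphs on any number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $k$ graphs on a common set of $n$ vertices, a copy of $K_r$ is rainbow if its edges can be taken from distinct graphs. In 2004, Keevash, Saks, Sudakov and Verstra\"ete determined the largest total number of edges in $k$ graphs with no rainbow $K_r$ when $n>10^4r^{34}$. They conjectured that their result holds for $n\geq Cr^2$, where $C$ is an absolute constant. This was known for $r\leq 5$. We determine the maximum, and all systems of graphs that attain it, for all $n\geq r\geq 3$ and $k\geq\binom r2$. In particular, the conjecture holds with $C=1$, which is best possible.
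\end{abstract}

\maketitle

\section{Introduction}

This paper is about a colored version of Tur\'an's theorem. Let $T_q(n)$ be the complete $q$-partite graph on $n$ vertices whose classes differ in size by at most one, and let $t_q(n)$ be its number of edges. Tur\'an~\cite{Turan} proved that, for all $n$ and $r$, the graph $T_{r-1}(n)$ is the only $K_r$-free $n$-vertex graph with the largest number of edges. We show that the colored version can also be solved with no restriction on $n$.

A \emph{$k$-system} is a sequence $\G=(G_1,\ldots,G_k)$ of graphs on a common vertex set, and its \emph{size} is $e(\G)=e(G_1)+\cdots+e(G_k)$. We regard the indices in $[k]=\{1,\ldots,k\}$ as colors. A copy of a graph $F$ is \emph{rainbow} if its edges $e$ can be given distinct colors $c(e)$ with $e\in E(G_{c(e)})$. The \emph{multicolor Tur\'an number} $\ex_k(n,F)$ is the largest size of a $k$-system on $n$ vertices with no rainbow copy of $F$, and a system of this size with no rainbow $F$ is \emph{extremal}.

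For $F=K_r$, the problem is trivial unless $n\geq r$ and $k\geq\binom r2$. In this range there are two natural candidates. In a \emph{$j$-complete system}, $j$ of the graphs are complete and the others are empty; it has no rainbow $K_r$ if $j<\binom r2$. In a \emph{Tur\'an system}, all $k$ graphs are equal to the same copy of $T_{r-1}(n)$. Keevash, Saks, Sudakov and Verstra\"ete proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{KSSV}}]\label{thm:KSSV}
Let $r\geq3$, $k\geq\binom r2$ and $n>10^4r^{34}$. If $k<(r^2-1)/2$, then the extremal $k$-systems for $K_r$ on $n$ vertices are the $\left(\binom r2-1\right)$-complete systems. If $k\geq(r^2-1)/2$, they are the Tur\'an systems.
\end{theorem}

They also predicted that a much smaller number of vertices is enough.

\begin{conjecture}[\cite{KSSV}, see also~\cite{MH}]\label{conj:KSSV}
There is a constant $C$ such that the conclusion of Theorem~\ref{thm:KSSV} holds whenever $n\geq Cr^2$.
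\end{conjecture}

Frankl~\cite{Frankl} determined $\ex_k(n,K_3)$ for all $n$, and Ma and Hou~\cite{MH} did the same for $K_4$ and $K_5$. As far as we know, the bound $10^4r^{34}$ has not been improved for general $r$. Other work has extended Theorem~\ref{thm:KSSV} to further forbidden structures. Color-critical graphs were studied by Chakraborti, Kim, Lee, Liu and Seo~\cite{CKLLS} and by Li, Ma and Zheng~\cite{LMZ}, and hypergraphs by Cheng, Gerbner and Zhang~\cite{CGZ}. The exact results in these papers assume that $n$ is sufficiently large, or that $k$ is large in terms of $n$, or that $k$ equals the number of edges of the forbidden structure.

Our approach shares its use of long lists with the work of Contiero, Hoppen, Lefmann and Odermann~\cite{CHLO} on the rainbow Erd\H{o}s--Rothschild problem for the Fano plane, which follows a scheme of Alon, Balogh, Keevash and Sudakov~\cite{ABKS}. In~\cite{CHLO}, a coloring is summarized by a hypergraph whose edges carry lists of colors. An edge with a long list can be colored after all the others, so the edges with long lists obey a Tur\'an-type restriction, and an edge with a short list cannot complete a forbidden copy with them. The exact result is then obtained by deleting a few vertices from a counterexample and applying induction.

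Our proof also involves lists and vertex deletion. In our setting the lists are given, so the regularity lemma is not needed. On the other hand, the number of colors may be as small as $\binom r2$, and then short lists cannot be treated as an error term. We charge each pair for the number of colors by which its list falls short of a threshold, and we delete a set $S$ of $r-1$ vertices of minimum total charge, in the manner of Tur\'an's original proof. The set $S$ plays the role of the `friendly' submultigraphs of~\cite{CKLLS,LMZ}, which are built there one vertex at a time. The new point is that minimality bounds both the average charge inside $S$ and the charge of every single pair, and that these two bounds suffice for every $n$.

Our main result is the following.

\begin{theorem}\label{thm:main}
For all integers $n\geq r\geq 3$ and $k\geq\binom r2$, we have
$$\ex_k(n,K_r)=\max\left\{\left(\binom r2-1\right)\binom n2,\; k\cdot t_{r-1}(n)\right\}.$$
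Moreover, every extremal system is a $\left(\binom r2-1\right)$-complete system or a Tur\'an system.
\end{theorem}

This settles Conjecture~\ref{conj:KSSV} and gives the exact number of vertices from which Theorem~\ref{thm:KSSV} is valid.

\begin{corollary}\label{cor:n0}
For $r\geq3$, let $n_0(r)=r^2$ if $r$ is even and $n_0(r)=(r^2+1)/2$ if $r$ is odd. The conclusion of Theorem~\ref{thm:KSSV} holds for all $n\geq n_0(r)$ and $k\geq\binom r2$. It fails for $n=n_0(r)-1$ and $k=\lceil(r^2-1)/2\rceil-1$. In particular, Conjecture~\ref{conj:KSSV} holds with $C=1$, and with no smaller constant.
\end{corollary}

We prove Theorem~\ref{thm:main} in a more general form, modeled on a counting problem of Hoppen, Lefmann and Nolibos~\cite{HLN}. A copy of $K_r$ in a system is \emph{$s$-colorful} if its edges $e$ can be given colors $c(e)$, with $e\in E(G_{c(e)})$, so that at least $s$ distinct colors are used. Theorem~\ref{thm:main} is the case $s=\binom r2$ of the next statement, since both candidates have no rainbow $K_r$.

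\begin{theorem}\label{thm:general}
Let $n\geq r\geq3$, $2\leq s\leq\binom r2$ and $k\geq s$ be integers. Every $k$-system $\G$ on $n$ vertices with no $s$-colorful $K_r$ satisfies
\begin{equation}\label{eq:general}
e(\G)\leq\max\left\{(s-1)\binom n2,\;k\cdot t_{r-1}(n)\right\}.
\end{equation}
If equality holds, then $\G$ is an $(s-1)$-complete system or a Tur\'an system.
\end{theorem}

Section~\ref{sec:tools} collects notation and elementary tools. In Section~\ref{sec:structure} we prove the structural lemma that provides the set $S$. In Section~\ref{sec:proof} we derive Theorem~\ref{thm:general} and Corollary~\ref{cor:n0}. Section~\ref{sec:final} contains a stability theorem that holds for every $n$, and some open problems.

\section{Notation and tools}\label{sec:tools}

Throughout the paper, $r\geq3$ and $s$ are integers, and
$$q=r-1,\qquad m=\binom r2=\binom q2+q,\qquad 2\leq s\leq m.$$
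We write $A+v$ for $A\cup\{v\}$ and $A-v$ for $A\setminus\{v\}$.

\subsection{Tur\'an numbers}
Let $\tb(n)=\binom n2-t_q(n)$ be the number of pairs that lie inside the classes of $T_q(n)$. Note that $\tb(n)=0$ for $0\leq n\leq q$. We shall use the standard bound
\begin{equation}\label{eq:upper}
t_q(n)\leq\frac{q-1}{q}\cdot\frac{n^2}{2},
\end{equation}
which holds with equality if $q$ divides $n$, and the following facts.

\begin{lemma}\label{lem:turan}
For every $n\geq q$, the following hold.
\begin{itemize}
\item[(a)] $\tb(n)-\tb(n-q)=n-q$.
\item[(b)] $\tb(n)-\tb(n-q+1)\leq\frac{q-1}{q}(n-q+1)$.
\item[(c)] $\tb(n)<\frac1q\binom n2$.
\item[(d)] $t_q(n+1)/\binom{n+1}2\leq t_q(n)/\binom n2$.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting one vertex from each class of $T_q(n)$ gives (a). The graph $T_q(j+1)$ arises from $T_q(j)$ by adding a vertex to a smallest class, so $\tb(j+1)-\tb(j)=\lfloor j/q\rfloor$. With $N=n-q$, this gives
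$$\tb(n)-\tb(N+1)=N-\left\lfloor\frac Nq\right\rfloor\leq N-\frac{N-q+1}{q}=\frac{q-1}{q}(N+1),$$
which is (b). It also gives $\tb(n)=\sum_{j<n}\lfloor j/q\rfloor<\frac1q\binom n2$, where the term $j=1$ makes the inequality strict. For (d), note that the edge density of $T_q(n+1)$ is the average of the densities of its $n$-vertex induced subgraphs, and that each of these is $q$-partite.
\end{proof}

\subsection{Lists of colors}
A \emph{list assignment} $L$ on a finite set $V$ gives each pair $e\in\binom V2$ a finite, possibly empty, set $L(e)$ of colors. A $k$-system corresponds to the assignment $L(e)=\{i\in[k]\colon e\in E(G_i)\}$, and its size is $\sum_e|L(e)|$. An $r$-set $T\subseteq V$ is \emph{$s$-colorful} if we can choose a color from the list of every pair in $T$ so that at least $s$ distinct colors are chosen. We say that $L$ is \emph{$s$-free} if there is no such set. A pair $e$ is \emph{long} if $|L(e)|\geq s$.

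The next lemma is the greedy coloring argument behind the results of~\cite{CHLO,KSSV}; see also~\cite[Proposition~3.6]{CKLLS}.

\begin{lemma}\label{lem:greedy}
Let $L$ be $s$-free, and let $T$ be an $r$-set that contains a long pair and in which all lists are nonempty. Then there is an integer $i$ with $1\leq i\leq s-2$ such that at least $m-s+i+1$ pairs in $T$ have lists of size at most $i$.
\end{lemma}

\begin{proof}
Order the pairs in $T$ so that $|L(e_1)|\leq\cdots\leq|L(e_m)|$. Suppose that $|L(e_{m-s+j})|\geq j$ for every $j\in[s]$. Then we can give distinct colors to $e_{m-s+1},\ldots,e_m$, in this order, and color the other pairs arbitrarily, so $T$ is $s$-colorful. Hence $|L(e_{m-s+j})|\leq j-1$ for some $j\in[s]$. We have $j\neq1$ because the lists are nonempty, and $j\neq s$ because $e_m$ is long. Now take $i=j-1$.
\end{proof}

Observe that the number $m-s+i+1$ in Lemma~\ref{lem:greedy} is at least $i+1\geq2$.

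\begin{lemma}\label{lem:equal}
Let $L$ be an $s$-free list assignment on at least $r$ vertices in which every list has size $s-1$. Then all lists are equal.
\end{lemma}

\begin{proof}
Otherwise, since the line graph of a complete graph is connected, there are two pairs $e$ and $f$ with a common vertex and with $L(e)\neq L(f)$. Let $T$ be an $r$-set that contains both. Give $e$ a color $c\in L(e)\setminus L(f)$. Next, choose $s-2$ pairs in $T$ other than $e$ and $f$, and give each of them in turn a new color from its list. This is possible because at most $s-2$ colors have been used before each choice. Now $s-1$ colors have been used, and one of them is not in $L(f)$, so $f$ can also receive a new color. Thus $T$ is $s$-colorful, a contradiction.
\end{proof}

\section{A structural result for $s$-free list assignments}\label{sec:structure}

We measure each list against a real threshold $K$, and we give no credit for colors beyond this threshold. Truncated list sizes, with $K=m$, are also used in~\cite{CGZ}.

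\begin{definition}[Defect]
Let $L$ be a list assignment on $V$, and let $K\geq s$ be a real number. The \emph{defect} of a pair $e$ is
$$d(e)=K-\min\{|L(e)|,K\}.$$
For $A\subseteq V$ and $v\in V\setminus A$, we write $d(A)=\sum_{e\in\binom A2}d(e)$ and $d(v,A)=\sum_{x\in A}d(vx)$.
\end{definition}

Thus $0\leq d(e)\leq K$. A pair has defect $K$ if and only if its list is empty, and every pair of defect $0$ is long. We shall consider thresholds $K$ that satisfy
\begin{equation}\label{eq:K}
K\geq s\qquad\text{and}\qquad K\cdot t_q(n)\geq(s-1)\binom n2.
\end{equation}
If~\eqref{eq:K} holds for some $n$, then it holds for all smaller values, by Lemma~\ref{lem:turan}(d) and because $t_q(j)=\binom j2$ for $j\leq q$.

\begin{lemma}\label{lem:structure}
Let $L$ be an $s$-free list assignment on a set $V$ of $n\geq r$ vertices, and let $K$ satisfy~\eqref{eq:K}. Assume that
\begin{equation}\label{eq:hyp}
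d(V)\leq K\,\tb(n)\qquad\text{and}\qquad d(U)\geq K\,\tb(n-q+1)\quad\text{for all }U\in\binom{V}{n-q+1}.
\end{equation}
Then every list has size $s-1$, or there is a $q$-set $S\subseteq V$ such that $d(v,S)\geq K$ for every $v\in V\setminus S$.
\end{lemma}

\begin{proof}
Let $\lambda=K\,\tb(n)/\binom n2$. By Lemma~\ref{lem:turan}(c) and~\eqref{eq:K}, respectively,
\begin{equation}\label{eq:lambda}
\lambda\leq\frac Kq\qquad\text{and}\qquad\lambda\leq K-s+1.
\end{equation}
Choose a $q$-set $S\subseteq V$ for which $d(S)$ is minimum. The average of $d(A)$ over all $q$-sets $A$ equals $\binom q2d(V)/\binom n2$, so~\eqref{eq:hyp} gives
\begin{equation}\label{eq:average}
d(S)\leq\binom q2\frac{d(V)}{\binom n2}\leq\binom q2\lambda.
\end{equation}
This controls the pairs in $S$ on average. The first claim controls each of them.

\begin{claim}\label{cl:lower}
Every pair $e$ in $S$ satisfies $|L(e)|\geq K/q$.
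\end{claim}

\begin{proof}
Fix $x\in S$, and let $A=S-x$ and $U=V\setminus A$. Then $|U|=n-q+1$. By~\eqref{eq:hyp} and Lemma~\ref{lem:turan}(b),
$$\sum_{v\in U}d(v,A)\leq d(V)-d(U)\leq K\left(\tb(n)-\tb(n-q+1)\right)\leq\frac{q-1}{q}K\,|U|.$$
Hence some $v\in U$ has $d(v,A)\leq K-K/q$. Since $A+v$ is a $q$-set, the minimality of $S=A+x$ gives $d(x,A)\leq d(v,A)$. So every pair $e$ in $S$ that contains $x$ has $d(e)\leq K-K/q$, which implies that $|L(e)|\geq K/q$.
\end{proof}

\begin{claim}\label{cl:nolong}
If $S$ contains no long pair, then every list of $L$ has size $s-1$.
\end{claim}

\begin{proof}
Let $\delta=K-s+1>0$, so that a pair has defect $\delta$ exactly when its list has size $s-1$. Call a $q$-set \emph{flat} if all its pairs have defect $\delta$. If $S$ contains no long pair, then each pair in $S$ has defect at least $\delta$, and $\delta\geq\lambda$ by~\eqref{eq:lambda}. Therefore equality holds throughout~\eqref{eq:average}, and $S$ is flat. As the minimum of $d(A)$ equals its average, every $q$-set $A$ has $d(A)=\binom q2\delta$.

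Let $A$ be flat and let $v\in V\setminus A$. For each $x\in A$, the equality $d(A-x+v)=d(A)$ reads
$$d(v,A)-d(vx)=(q-1)\delta.$$
So $d(vx)$ does not depend on $x\in A$, and its common value is $\delta$. It follows that $A-x+v$ is flat for every $x\in A$. Every $q$-set can be reached from $S$ by such exchanges, so every $q$-set is flat.
\end{proof}

By Claim~\ref{cl:nolong}, we may assume that $S$ contains a long pair. Suppose for a contradiction that some $v\in V\setminus S$ has
\begin{equation}\label{eq:v}
d(v,S)<K,
\end{equation}
and let $T=S+v$. The lists of the pairs in $S$ are nonempty by Claim~\ref{cl:lower}, and those of the pairs joining $v$ to $S$ are nonempty by~\eqref{eq:v}. By Lemma~\ref{lem:greedy}, there are an integer $i$ with $1\leq i\leq s-2$ and a set $B$ of $m-s+i+1\geq2$ pairs in $T$ whose lists have size at most $i$. Each pair in $B$ has defect at least $K-i$. We consider two cases.

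\vspace{5pt}
\noindent\textbf{Case 1.} $i<K/q$.

By Claim~\ref{cl:lower}, every pair in $B$ contains $v$. Since $q\geq2$, we obtain $d(v,S)\geq2(K-i)>K$, which contradicts~\eqref{eq:v}.

\vspace{5pt}
\noindent\textbf{Case 2.} $K/q\leq i\leq s-2$.

Here $q\geq3$. Indeed, $q=2$ would give $s/2\leq K/2\leq s-2$, and hence $s\geq4$, whereas $s\leq m=3$. Consider the concave function
$$\varphi(x)=(m-s+x+1)(K-x)-K.$$
By~\eqref{eq:average} and~\eqref{eq:v},
\begin{equation}\label{eq:phi}
\varphi(i)\leq d(T)-K=d(S)+d(v,S)-K<\binom q2\lambda.
\end{equation}
We now evaluate $\varphi$ at the two ends of the interval $[K/q,\,s-2]$. At the upper end, we use $m-2\geq\binom q2$ and the second bound in~\eqref{eq:lambda} to get
$$\varphi(s-2)=(m-2)(K-s+1)+(m-s)\geq\binom q2\lambda.$$
At the lower end, $K\geq s$ gives $m-s+K/q\geq(m-s)/q+s/q=(q+1)/2$. With $q\geq3$ and the first bound in~\eqref{eq:lambda}, this leads to
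$$\varphi\left(\frac Kq\right)=\frac Kq\left((q-1)\left(m-s+\frac Kq\right)-1\right)\geq\frac Kq\cdot\frac{q^2-3}{2}\geq\binom q2\lambda.$$
By concavity, $\varphi(i)\geq\binom q2\lambda$, which contradicts~\eqref{eq:phi}.

\vspace{5pt}
Both cases are impossible, so $d(v,S)\geq K$ for every $v\in V\setminus S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

We first prove a statement about truncated list sizes, in which the total number of colors plays no role. Since the threshold is a real number, both terms of the maximum in~\eqref{eq:general} are handled by the same induction.

\begin{proposition}\label{prop:truncated}
Let $L$ be an $s$-free list assignment on a set $V$ of $n$ vertices, and let $K$ satisfy~\eqref{eq:K}. Then
\begin{equation}\label{eq:truncated}
\sum_{e\in\binom V2}\min\{|L(e)|,K\}\leq K\cdot t_q(n).
\end{equation}
If $n\geq r$ and equality holds, then one of the following occurs.
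\begin{itemize}
\item[(a)] Every list has size $s-1$.
\item[(b)] The pairs with nonempty lists form a copy of $T_q(n)$, and each of these lists has size at least $K$.
\end{itemize}
\end{proposition}

\begin{proof}
Inequality~\eqref{eq:truncated} is equivalent to $d(V)\geq K\,\tb(n)$. We use induction on $n$, with $K$ fixed. For $n\leq q$ the inequality is trivial, as $\tb(n)=0$.

Let $n\geq r$, and assume that $d(V)\leq K\,\tb(n)$. We have to show that equality holds, and that (a) or (b) occurs. Since~\eqref{eq:K} holds for all smaller values of $n$, the induction hypothesis gives
\begin{equation}\label{eq:IH}
d(U)\geq K\,\tb(|U|)\quad\text{for every proper subset $U$ of $V$}.
\end{equation}
As $n-q+1<n$, Lemma~\ref{lem:structure} applies. If every list has size $s-1$, then (a) occurs, and~\eqref{eq:truncated} follows from~\eqref{eq:K}. Otherwise, there is a $q$-set $S$ with $d(v,S)\geq K$ for all $v\in V\setminus S$. By~\eqref{eq:IH} and Lemma~\ref{lem:turan}(a),
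$$d(V)=d(S)+\sum_{v\in V\setminus S}d(v,S)+d(V\setminus S)\geq K(n-q)+K\,\tb(n-q)=K\,\tb(n).$$
This proves~\eqref{eq:truncated}. Our assumption now forces equality at every step, so
\begin{equation}\label{eq:equality}
d(S)=0\qquad\text{and}\qquad d(v,S)=K\quad\text{for all }v\in V\setminus S.
\end{equation}
In particular, every pair in $S$ is long. It remains to derive (b).

\begin{claim}\label{cl:twin}
For every $v\in V\setminus S$ there is a unique $x\in S$ with $L(vx)=\emptyset$, and $d(vy)=0$ for all $y\in S-x$.
\end{claim}

\begin{proof}
Suppose that all lists in $S+v$ are nonempty. Lemma~\ref{lem:greedy} gives an integer $i$ with $1\leq i\leq s-2$ and at least $i+1$ pairs in $S+v$ with lists of size at most $i$. These pairs are not long, so they all contain $v$. Since $K-i-1\geq s-i-1\geq1$, we get
$$d(v,S)\geq(i+1)(K-i)=K+i(K-i-1)>K,$$
contrary to~\eqref{eq:equality}. So $L(vx)=\emptyset$ for some $x\in S$. This pair has defect $K$, and by~\eqref{eq:equality} all other pairs joining $v$ to $S$ have defect $0$.
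\end{proof}

For $x\in S$, let $V_x=\{x\}\cup\{v\in V\setminus S\colon L(vx)=\emptyset\}$. By Claim~\ref{cl:twin}, these $q$ sets partition $V$. Let $v$ and $v'$ be distinct vertices of $V_x$. In the $r$-set $(S-x)\cup\{v,v'\}$, every pair other than $vv'$ has defect $0$, and so it is long. If $L(vv')$ were nonempty, Lemma~\ref{lem:greedy} would give at least two pairs in this set that are not long. Hence $L(vv')=\emptyset$.

Thus the pairs with nonempty lists form a $q$-partite graph. Such a graph has at most $t_q(n)$ edges, with equality only for $T_q(n)$, and each of its edges contributes at most $K$ to the sum in~\eqref{eq:truncated}. As equality holds in~\eqref{eq:truncated}, we obtain (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $L$ be the list assignment of $\G$, and set
$$K=\max\left\{k,\;\frac{(s-1)\binom n2}{t_q(n)}\right\}.$$
Then $K$ satisfies~\eqref{eq:K}, because $k\geq s$. Every list has size at most $k\leq K$, so the left-hand side of~\eqref{eq:truncated} is $e(\G)$. Its right-hand side is the maximum in~\eqref{eq:general}. Hence~\eqref{eq:general} follows from Proposition~\ref{prop:truncated}.

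Assume that equality holds. In case (a) of the proposition, all lists are equal by Lemma~\ref{lem:equal}, so $\G$ is $(s-1)$-complete. In case (b), every nonempty list has size at least $K\geq k$ and is therefore equal to $[k]$, so $\G$ is a Tur\'an system.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n0}]
By Theorem~\ref{thm:main}, we only need to find the sign of
$$\Delta=(m-1)\binom n2-k\cdot t_q(n).$$
Let $\kappa=(r^2-1)/2=q(q+2)/2$, and note that $m-1=\frac{q-1}{q}\kappa$. If $k\geq\kappa$, then Lemma~\ref{lem:turan}(c) gives
\begin{equation}\label{eq:kappa}
k\cdot t_q(n)\geq\kappa\cdot t_q(n)>\frac{q-1}{q}\kappa\binom n2=(m-1)\binom n2,
\end{equation}
so $\Delta<0$ for every $n\geq r$.

The largest integer smaller than $\kappa$ is $k_0=\kappa-\varepsilon$, where $\varepsilon=1/2$ if $r$ is even and $\varepsilon=1$ if $r$ is odd. We have $k_0\geq m$, since $\kappa-m=q/2\geq1$. For $k\leq k_0$, inequality~\eqref{eq:upper} yields
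$$\Delta\geq\frac{q-1}{2q}\left(\kappa\,n(n-1)-k_0\,n^2\right)=\frac{(q-1)n}{2q}\,(\varepsilon n-\kappa),$$
with equality if $k=k_0$ and $q$ divides $n$. Now $\kappa/\varepsilon=n_0(r)-1$, so $\Delta>0$ for all $n\geq n_0(r)$.

Finally, $n_0(r)-1$ equals $q(q+2)$ if $q$ is odd and $q(q+2)/2$ if $q$ is even. In both cases it is a multiple of $q$ that is at least $r$. So $\Delta=0$ for $n=n_0(r)-1$ and $k=k_0$. The Tur\'an systems are then extremal, although $k<\kappa$. Since $n_0(r)-1=r^2-1$ for every even $r$, no constant $C<1$ works in Conjecture~\ref{conj:KSSV}.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

We have determined $\ex_k(n,K_r)$ for all values of the parameters. At $n=n_0(r)-1$, only the uniqueness in Theorem~\ref{thm:KSSV} fails, but the value itself fails slightly earlier. For instance, if $r$ is even, $k=r^2/2-1$ and $n=r^2-r$, the computation above gives $\Delta<0$, so the Tur\'an systems are strictly larger than the $(m-1)$-complete ones.

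Proposition~\ref{prop:truncated} also gives stability for every $n$, with a linear dependence on the distance to the maximum. We use the following theorem of F\"uredi~\cite{Furedi}: a $K_{q+1}$-free graph with $n$ vertices and $t_q(n)-a$ edges can be made $q$-partite by deleting at most $a$ edges.

\begin{theorem}\label{thm:stability}
Let $n\geq r\geq3$ and $k>\kappa=(r^2-1)/2$. Let $\G$ be a $k$-system on a set $V$ of $n$ vertices with no rainbow $K_r$ and with $e(\G)\geq k\cdot t_{r-1}(n)-b$. Then there is a partition $V=V_1\cup\cdots\cup V_{r-1}$ such that
$$\sum_{i=1}^k\sum_{j=1}^{r-1}e(G_i[V_j])\leq\frac{k+\kappa}{k-\kappa}\,b.$$
\end{theorem}

\begin{proof}
Let $L$ be the list assignment of $\G$. By~\eqref{eq:kappa} and $\kappa>m$, we may apply Proposition~\ref{prop:truncated} with $s=m$ and $K=\kappa$. Let $\Gamma$ be the graph of pairs with $|L(e)|>\kappa$. All its edges are long, so $\Gamma$ is $K_r$-free. Write $e(\Gamma)=t_q(n)-a$. Then
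$$e(\G)\leq\sum_e\min\{|L(e)|,\kappa\}+(k-\kappa)\,e(\Gamma)\leq k\cdot t_q(n)-(k-\kappa)a,$$
so $a\leq b/(k-\kappa)$. Moreover,
$$\sum_{e\notin E(\Gamma)}|L(e)|=\sum_e\min\{|L(e)|,\kappa\}-\kappa\,e(\Gamma)\leq\kappa a.$$
By F\"uredi's theorem, there is a partition of $V$ into $q$ classes with at most $a$ edges of $\Gamma$ inside the classes. The lists of the pairs inside the classes have total size at most $ka+\kappa a$, as required.
\end{proof}

The hypothesis $k>\kappa$ is necessary. If $m\leq k\leq\kappa$, then an $(m-1)$-complete system has size at least $k\cdot t_{r-1}(n)-O(n)$, while every partition into $r-1$ classes leaves $\Omega(n^2)$ of its edges inside the classes.

Our induction relies on the fact that Tur\'an's theorem holds for every $n$. Bellmann and Reiher~\cite{BR} proved an analogous statement for the Fano plane: for all $n\geq8$, the unique extremal hypergraph is the balanced complete bipartite $3$-uniform hypergraph $B_n$. With systems of $3$-uniform hypergraphs defined in the natural way, this suggests the following question.

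\begin{problem}
Let $k\geq7$ and $n\geq8$. Does every system of $k$ $3$-uniform hypergraphs on $n$ vertices with no rainbow Fano plane have at most $\max\{6\binom n3,\,k\,|E(B_n)|\}$ hyperedges in total?
\end{problem}

One may also count larger cliques instead of edges. Let $N_j(G)$ be the number of copies of $K_j$ in $G$. Theorem~\ref{thm:main} answers the next question affirmatively for $j=2$.

\begin{problem}
Let $3\leq j<r\leq n$ and $k\geq\binom r2$. Does every $k$-system on $n$ vertices with no rainbow $K_r$ satisfy
$$\sum_{i=1}^kN_j(G_i)\leq\max\left\{\left(\binom r2-1\right)\binom nj,\;k\cdot N_j(T_{r-1}(n))\right\}?$$
\end{problem}

\end{document}
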